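\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{re}{Remark}
\newcommand{\cB}{{\cal B}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\BN}{\widetilde{\rm BN}}
\newcommand{\Khr}{\widetilde{\rm Kh}}
\newcommand{\Lo}{\otimes^{\bf L}}
\newcommand{\one}{{\bf 1}}

\title{Bar-Natan curves of Conway tangles with arbitrary local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a field of characteristic different from two, we determine
which local systems occur on the Bar-Natan curves of Conway
tangles. They are exactly those whose eigenvalues are algebraic
over the prime field, and all of them occur on a figure-eight
curve. Every rank one local system defined over the prime field
occurs for a tangle without closed components.
\end{abstract}

A {\em Conway tangle} consists of two arcs and possibly some
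circles, properly embedded in a ball. Bar-Natan \cite{BN} assigned
to such a tangle $T$ a complex $[[T]]$ of crossingless diagrams and
cobordisms, from which Khovanov homology \cite{Kh1} is recovered by
gluing. Kotelskiy, Watson and Zibrowius \cite{KWZ1} classified
these complexes over a field: the homotopy type of $[[T]]$ is
equivalent to a collection $\BN(T)$ of graded immersed curves in
the four-punctured sphere. Each closed curve carries a {\em local
system}, that is, an invertible matrix up to conjugation.

The {\em geography problem} asks which curves and which local
systems actually come from tangles. The local systems are of
special interest because Conway mutation preserves the underlying
curves and acts only on the local systems, by signs \cite{KWZ1}.

Much is known about a coarser invariant, the multicurve $\Khr(T)$
that computes reduced Khovanov homology. Its components belong to
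two explicit families, rational and special, and this is the main
step in the proof that reduced Khovanov homology over a field is
mutation invariant \cite{KWZ2}. No such description is available
for $\BN(T)$. As far as we know, the only indecomposable local
systems observed so far are the rank one systems $\pm 1$, both of
which appear when a trefoil is tied into a strand of a trivial
tangle.

In this paper we solve the part of the geography problem that
concerns local systems, in characteristic different from two. The
complex $[[T]]$ is defined over the prime field, so the eigenvalues
of its local systems are algebraic. We prove that {\bf there is no
other restriction} (Theorem \ref{main}). The construction has the
following features.

\begin{enumerate}
\item It starts from a linear relation. If the dots at the ends of
a crossingless matching are taken with alternating signs, their sum
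vanishes. Twisting transfers this relation to the complex of a
torus link.

\item The dot on a strand is treated as defined up to sign. A long
twisted band identifies two dots, with either sign. In this way the
relation acquires arbitrary integer coefficients.

\item We never compute the whole complex of a tangle. The required
summand is split off by evaluating cobordisms on a few crossingless
matchings.

\item For rank one systems over the prime field the tangles have no
closed components. For the other systems our tangles may have
closed components.
\end{enumerate}

\section{The complex of a tangle. Marked points. Twisted bands}

Throughout, $k$ is a field of characteristic different from two,
and $k_0$ is its prime field. We use dotted cobordisms for the
Frobenius algebra
$$A=k[t][X]/(X^2-t),\qquad \varepsilon(1)=0,\quad \varepsilon(X)=1,
\quad \Delta(1)=1\otimes X+X\otimes 1.$$
Unadorned tensor products of $k[t]$-modules are taken over $k[t]$.
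All modules are graded. The {\em degree} of a polynomial in dots is
its usual degree, so that $t$ has degree two. We call the
homological grading the {\em height}; differentials raise it by
one. A {\em summand} of a complex is a direct summand up to
homotopy equivalence and up to a shift of both gradings. In
particular, the orientation of a tangle will play no role in the
result.

Let $\bullet$ and $\circ$ be the two crossingless Conway tangles
without circles, and let $\cB$ be the endomorphism algebra of
$\bullet\oplus\circ$. Since $2$ is invertible, this is the algebra
$\cB$ of \cite{KWZ1,KWZ2}. We regard $[[T]]$ as a complex of
projective $\cB$-modules. If $X_1,X_2$ are the dots on the two
strands of $\bullet$, then
$$N:=\operatorname{End}(\bullet)=k[X_1,X_2]/(X_1^2-X_2^2)=k[y,z]/(yz),$$
where $y=X_1+X_2$ and $z=X_2-X_1$. In the notation of \cite{KWZ2},
with the distinguished end on the first strand, $y=S^2$ and $z=D$.

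For $\Phi\in GL_r(k)$ consider the two-term complex
\begin{equation}
E(\Phi)=\bigl(\bullet^{\oplus r}\xrightarrow{\ y-z\Phi\ }
\bullet^{\oplus r}\bigr).\label{eight}
\end{equation}
Under the classification of \cite{KWZ1} it corresponds to a
figure-eight curve around two punctures. Its local system is
$\Phi$, up to a sign and an inversion fixed by conventions. Direct
sums correspond to unions of curves. Thus this curve with this
local system occurs in $\BN(T)$ precisely when $E(\Phi)$ is a
summand of $[[T]]$.

\medskip

A marked point $p$ on a diagram gives an action $X_p$ of $A$ on its
complex. A tangle diagram with $m$ marked points thus gives a
complex of $\cB\otimes A^{\otimes m}$-modules. Reidemeister moves
away from the marked points preserve its homotopy type. When a
marked point passes a crossing, its dot changes sign; compare the
twisted coefficients of Manturov \cite{Ma}, where $X$ is likewise
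defined only up to sign. The following lemma is well known in
various forms \cite{HN,BLS,LS}. We prove the version that we need.

\begin{lm}\label{slide}
Let $p,p'$ lie on one strand, on opposite sides of a crossing. The
two module structures on $[[T]]$ given by $X_p$ and by $-X_{p'}$,
with the other marked points unchanged, are isomorphic in the
derived category of $\cB\otimes A^{\otimes m}$-modules.
\end{lm}

\begin{proof}
Put $x=X_p$ and $x'=-X_{p'}$. Let $h$ be the reversed saddle at the
crossing, with the signs of the corresponding edges of the cube. It
commutes with all dots, and
$$\partial h+h\partial=x-x',\qquad h^2=0,\qquad (x+x')h=0.$$
The first identity is neck cutting. The last holds because $p$ and
$p'$ lie on the same sheet of the saddle. Hence $[[T]]$ is a module
over the differential graded algebra
$${\cal K}=(A\otimes A)\oplus h\cdot(A\otimes A)/(x+x'),\qquad
\partial h=x-x'.$$
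Since $A\otimes A=k[x,x']/(x-x')(x+x')$, the map ${\cal K}\to A$
sending $x,x'$ to $X$ and $h$ to zero is a quasi-isomorphism. The
inclusions $X\mapsto x$ and $X\mapsto x'$ are both sections of it.
So on derived categories the restrictions along them are inverse to
the same equivalence, and are isomorphic. This remains true after
tensoring with $\cB\otimes A^{\otimes(m-1)}$, which is free over
$k[t]$.
\end{proof}

Let $T_0$ be a tangle diagram with marked points
$p_1,q_1,\dots,p_s,q_s$, and choose signs $\epsilon_j=\pm1$. Set
$$C_\infty=[[T_0]]\Lo_{A^{\otimes 2s}}
\Bigl(A^{\otimes 2s}/(X_{p_j}-\epsilon_jX_{q_j})_{j=1}^{s}\Bigr).$$
Explicitly, for each $j$ we tensor with the periodic free
resolution
\begin{equation}
\cdots\to A\otimes A\xrightarrow{X_{p_j}+\epsilon_jX_{q_j}}
A\otimes A\xrightarrow{X_{p_j}-\epsilon_jX_{q_j}}A\otimes A,
\label{per}
\end{equation}
which ends at height zero. So $C_\infty$ is a bounded above complex
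of projective $\cB$-modules.

\begin{lm}\label{band}
Let $P$ be a bounded complex of projective $\cB$-modules which is a
summand of $C_\infty$. Then $P$ is a summand of $[[T]]$ for a
tangle $T$ obtained from $T_0$ by surgery along $s$ bands, where
the $j$-th band joins the component of $p_j$ to the component of
$q_j$.
\end{lm}

\begin{proof}
For each $j$, use second Reidemeister moves to push a finger from a
place near $p_j$ over the diagram until it faces $q_j$. Slide $p_j$
to the tip of the finger. By Lemma \ref{slide}, this preserves the
homotopy type of $C_\infty$, provided that we adjust the signs
$\epsilon_j$. So we may assume that $p_j$ and $q_j$ face each other
in a small disc, and that these discs are disjoint.

In the $j$-th disc attach a band with $r_j$ half-twists. Let $e$ be
the original pair of arcs in the disc, and $e'$ the other
smoothing. For one of the two directions of twisting, the complex
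of the twist region is homotopy equivalent to
$$e'\xrightarrow{\rm saddle}e\xrightarrow{X_{p_j}-X_{q_j}}e
\xrightarrow{X_{p_j}+X_{q_j}}e\xrightarrow{X_{p_j}-X_{q_j}}\cdots\to e,$$
with $r_j$ copies of $e$. This is the standard computation for a
two-strand braid, cf.\ \cite{Kh1}. Place the last copy at height
zero, and choose the parity of $r_j$ so that the last map is
$X_{p_j}-\epsilon_jX_{q_j}$. Then this complex agrees with
(\ref{per}) at heights greater than $-r_j$.

The rest of the diagram does not depend on the $r_j$. So when all
$r_j$ are large, $[[T]]$ is, up to a shift, homotopy equivalent to
a complex that coincides with $C_\infty$ at all heights $\ge i-1$,
where $i$ is the lowest height of $P$. Chain maps from $P$ and to
$P$ depend only on this part of a complex. Hence the inclusion and
the retraction carry over.
\end{proof}

\section{A linear relation in the complex of a torus link}

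Fix $n\ge1$, and let $X_1,\dots,X_{2n}$ be the dots at $2n$ points
on a line. In this section we put
$$R_n=A^{\otimes 2n},\qquad x_i=(-1)^iX_i,\qquad
\ell=x_1+\dots+x_{2n}.$$
For a crossingless matching $a$ of these points, let
$I_a\subset R_n$ be the ideal generated by the sums $x_i+x_{i'}$
over the arcs $(i,i')$ of $a$. Every arc joins an odd point to an
even one. So $\Hom(b,a)$ is a cyclic $R_n$-module isomorphic to
$R_n/(I_a+I_b)$, and $\ell$ acts on it by zero. This relation
appears in Khovanov's description of the centre of the arc ring
\cite{Kh2}.

Let $a_0$ be the matching with arcs $(1,2),(3,4),\dots,(2n-1,2n)$.
For $1\le j\le n-1$, let $a_j$ be obtained from $a_0$ by replacing
$(2j-1,2j)$ and $(2j+1,2j+2)$ with $(2j-1,2j+2)$ and $(2j,2j+1)$.
Let $s_j:a_0\to a_j$ be the saddle, which generates
$\Hom(a_0,a_j)$. Write
$$I_j=I_{a_j},\qquad J_n=I_0\cap I_1\cap\dots\cap I_{n-1}.$$

\begin{lm}\label{star}
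The sequence
$$0\to R_n/J_n\to\bigoplus_{j=0}^{n-1}R_n/I_j
\xrightarrow{(f_j)\mapsto(f_j-f_0)}
\bigoplus_{j=1}^{n-1}R_n/(I_0+I_j)\to0$$
is exact. The ideal $J_n$ is generated by $\ell$ and by elements of
degree at least two. Moreover, $J_2=(\ell)$.
\end{lm}

\begin{proof}
Only exactness in the middle needs an argument. Let $(f_j)$ lie in
the kernel. After subtracting an element of $R_n$, we may assume
that $f_0=0$. Then $f_j\in(I_0+I_j)/I_j$, and this ideal is
generated by $x_{2j-1}+x_{2j}$. The sum $x_1+\dots+x_{2j}$ is
congruent to this generator modulo $I_j$, and it lies in $I_i$ for
all $i\ne j$. So $(f_j)$ comes from $R_n$.

A linear form $\sum c_ix_i$ lies in $I_a$ exactly when
$c_i=c_{i'}$ for every arc $(i,i')$ of $a$. Every pair $(i,i+1)$ is
an arc of some $a_j$. Hence the linear forms in $J_n$ are the
multiples of $\ell$.

For $n=2$ put $\alpha=x_1+x_2$, $\beta=x_1+x_3$, $\gamma=x_1+x_4$.
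Modulo $\ell$, the relations $x_1^2=x_i^2$ become
$\alpha(\beta+\gamma)=\beta(\alpha+\gamma)=\gamma(\alpha+\beta)=0$.
Since $2$ is invertible,
$$R_2/(\ell)=k[\alpha,\beta,\gamma]/(\alpha\beta,\alpha\gamma,\beta\gamma).$$
Here $I_0$ and $I_1$ become $(\alpha)$ and $(\gamma)$, and these
ideals intersect in zero.
\end{proof}

Let $\tau$ be the left-handed full twist on $2n$ strands, oriented
alternately up and down, and let $\one$ be the trivial braid. A
crossingless $(2n,2n)$-tangle is {\em split} if it has the form
$b\bar c$, where $b,c$ are matchings and $\bar c$ is the reflection
of $c$. We use the following known result, stated here for the
mirror image.

\begin{thm}[Rozansky \cite{Ro}; see also \cite{Wi}, and \cite{MMSW}
for the deformation $X^2=t$]\label{roz}
For all sufficiently large $m$, the complex of $\tau^m$ is homotopy
equivalent to a complex $F^0\to F^1\to\cdots$ in nonnegative
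heights such that $F^0$ and $F^1$ are direct sums of split tangles.
\end{thm}

Let $L_n$ be the closure of $\tau^m$ for a fixed large {\em even}
$m$. Mark one point on each of its $2n$ components, at the top of
the braid. Then $[[L_n]]$ is a complex of $R_n$-modules. The link
between its extreme homology and the centre of the arc ring goes
back to Sto\v{s}i\'c \cite{St} and Rozansky \cite{Ro}. We need a
statement about the complex itself, which will survive derived
tensor products.

\begin{lm}\label{torus}
Up to a shift, there are morphisms
$$R_n/(\ell)\longrightarrow[[L_n]]\longrightarrow R_n/J_n$$
in the derived category of $R_n$-modules whose composition is the
quotient map.
\end{lm}

\begin{proof}
Let $F$ be as in Theorem \ref{roz}. The complex of the closure of a
tangle is the complex of cobordisms from $\one$ to that tangle.
Dots at boundary points commute with all cobordisms. So, up to a
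shift, $[[L_n]]\simeq\Hom(\one,F)$ as complexes of $R_n$-modules.

{\bf Step 1.} {\em There are homotopy equivalences
$\kappa_a:a\to Fa$, natural in the matching $a$.}

For the moment we work over ${\bf Z}[t]$. The oriented tangle
$\tau a$ is isotopic to $a$. Choose grading-preserving homotopy
equivalences $\mu_a:a\to[[\tau]]a$. For $f\in\Hom(b,a)$ define
$\varphi(f)\in\Hom(b,a)$ by
$$(1_\tau f)\circ\mu_b\simeq\mu_a\circ\varphi(f).$$
The map $\varphi$ preserves the grading, and it is bijective
because $\tau$ is invertible. It commutes with dots, because each
strand of $\tau$ returns to its position after an even number of
crossings. Now $\Hom(b,a)$ is generated over the dots by one
cobordism, which spans a copy of ${\bf Z}$ in its grading. Hence
$\varphi=\pm1$ on $\Hom(b,a)$, and $\varphi^2=1$.

Since $m$ is even, iterating $\mu_a$ gives equivalences
$a\to[[\tau^m]]a$ that are natural up to homotopy. Extend scalars
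to $k[t]$ and pass to $F$ to obtain $\kappa_a$. The complex $F$ has
no terms of negative height, so homotopic chain maps $b\to Fa$ are
equal. Thus $\kappa$ is strictly natural.

{\bf Step 2.} {\em The family $\kappa$ is induced by a chain map
$\iota:\one\to F$ with $\ell\iota=0$.}

A cobordism $\one\to Y$ induces a natural family of maps $a\to Ya$.
We claim that for a split tangle $Y=b\bar c$ every natural family
arises in this way from a unique element of $\Hom(\one,Y)$. Indeed,
delooping and the Frobenius pairing give
$$Ya\cong b\otimes\Hom(c,a)\cong b\otimes\Hom(a,c)^*.$$
So a natural family $a\to Ya$ is a natural map
$\Hom(a,c)\to\Hom(a,b)$. By Yoneda's lemma, such maps correspond
bijectively to elements of $\Hom(c,b)$. The bijection takes the
member $c\to b\bar cc$ of the family and caps off the circles
$\bar cc$. On a family induced by a cobordism, this operation is
the usual bending isomorphism $\Hom(\one,b\bar c)\cong\Hom(c,b)$.
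This proves the claim.

Applying the claim to $F^0$, we get $\iota\in\Hom(\one,F^0)$
inducing $\kappa$. Applying it to $F^1$, we get $\partial\iota=0$.
The top ends of a split tangle are matched with each other, so
$\ell\iota=0$. We define the first morphism of the lemma by
$1\mapsto\iota$.

{\bf Step 3.} {\em The second morphism.}

For a complex $Y$ of $(2n,2n)$-tangles, let $G(Y)$ be the total
complex of
$$\bigoplus_{j=0}^{n-1}\Hom(a_j,Ya_j)\longrightarrow
\bigoplus_{j=1}^{n-1}\Hom(a_0,Ya_j),\qquad
(f_j)\mapsto\bigl(f_j\circ s_j-(1_Ys_j)\circ f_0\bigr).$$
The dots at the top make $G(Y)$ a complex of $R_n$-modules,
functorially in $Y$. A natural family commutes with the saddles
$s_j$. So evaluation on $a_0,\dots,a_{n-1}$ is an $R_n$-linear
chain map $\rho:\Hom(\one,F)\to G(F)$.

The map $G(\iota):G(\one)\to G(F)$ is a quasi-isomorphism, because
every $\kappa_{a_j}$ is a homotopy equivalence. By Lemma
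\ref{star}, the map $R_n/J_n\to G(\one)$ sending $1$ to the family
of identities is also a quasi-isomorphism. We obtain a morphism
$$\Hom(\one,F)\xrightarrow{\ \rho\ }G(F)\xleftarrow{\ \sim\ }G(\one)
\xleftarrow{\ \sim\ }R_n/J_n.$$
The elements $\iota$ on the left and $1$ on the right have the same
image $(\kappa_{a_j})_j$ in $G(F)$. So the composition with the
first morphism is the quotient map.
\end{proof}

\section{Statement and proof of the main theorem}

\begin{thm}\label{main}
Let $k$ be a field of characteristic different from two, with prime
field $k_0$.
\begin{enumerate}
\item[\rm(a)] For every Conway tangle $T$, the eigenvalues of all
local systems of $\BN(T)$ are algebraic over $k_0$. Conversely, if
the eigenvalues of $\Phi\in GL_r(k)$ are algebraic over $k_0$, then
$E(\Phi)$ is a summand of $[[T]]$ for some Conway tangle $T$.
\item[\rm(b)] For every nonzero $\lambda\in k_0$ there is a Conway
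tangle $T$ without closed components such that $E(\lambda)$ is a
summand of $[[T]]$.
\end{enumerate}
\end{thm}

We begin with two lemmas. The first reduces the theorem to
commutative algebra, and the second supplies the algebra.

For $\Phi\in GL_r(k)$, let $P(\Phi)$ be the complex
$y-z\Phi:N^r\to N^r$ at heights $-1$ and $0$, and let $M(\Phi)$ be
the cokernel. Since $N$ embeds in $k[y]\times k[z]$, the map is
injective. So $P(\Phi)$ is a free resolution of $M(\Phi)$.
Multiplying the relations by $y$ and by $z$ shows that $M(\Phi)$
vanishes in degrees at least two. Writing $V=k^r$, we get
\begin{equation}
M(\Phi)=V\oplus\bigl(\langle y,z\rangle\otimes_kV\bigr)\big/
\langle\, y\otimes v-z\otimes\Phi v\ :\ v\in V\,\rangle.\label{mod}
\end{equation}

Let $\Lambda=A^{\otimes d}=k[t][X_1,\dots,X_d]/(X_i^2-t)$, where
$d\ge2$. We regard $\Lambda$ as an $N$-algebra by means of $X_1$
and $X_2$. A {\em signed sum of length $2n$} is an expression
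$\pm X_{i_1}\pm\dots\pm X_{i_{2n}}$, in which repetitions are
allowed. It defines a $k[t]$-algebra homomorphism $R_n\to\Lambda$
that sends $x_1,\dots,x_{2n}$ to its terms, and hence sends $\ell$
to the sum.

\begin{lm}\label{real}
Let $\ell_1,\dots,\ell_s\in\Lambda$ be signed sums of lengths
$2n_1,\dots,2n_s$, and put $W=\Lambda/(\ell_1,\dots,\ell_s)$.
Assume that each $J_{n_j}$ maps to zero in $W$ under the
homomorphism defined by $\ell_j$. Assume also that $M(\Phi)$ is, up
to a shift, a direct summand of the $N$-module $W$. Then $E(\Phi)$
is a summand of $[[T]]$ for some Conway tangle $T$. If $d=2$, then
$T$ can be chosen without closed components.
\end{lm}

\begin{proof}
Let $T_0$ be the split union of $\bullet$, of $d-2$ crossingless
circles, and of the links $L_{n_1},\dots,L_{n_s}$. The strands of
$\bullet$ carry the dots $X_1,X_2$, and the circles carry
$X_3,\dots,X_d$. Pair the $i$-th marked point of $L_{n_j}$ with a
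new marked point on the strand or circle named in the $i$-th term
of $\ell_j$. Choose the sign so that $x_i$ is identified with this
term.

Put $R=R_{n_1}\otimes\dots\otimes R_{n_s}$. The signed sums define
a homomorphism $R\to\Lambda$, and the complexes (\ref{per})
together give a free resolution of $\Lambda$ over
$R\otimes\Lambda$. Hence $C_\infty$ is obtained from a bounded
above complex of free $N$-modules
$$C\simeq\bigl([[L_{n_1}]]\otimes\dots\otimes[[L_{n_s}]]\bigr)\Lo_R\Lambda$$
by replacing each copy of $N$ with $\bullet$.

Take the derived tensor product of the morphisms of Lemma
\ref{torus} over all $j$, and apply $\Lo_R\Lambda$. This gives
morphisms $C'\to C\to C''$ in the derived category of $N$-modules.
The complexes $C'$ and $C''$ are derived tensor products of
modules. So they have no homology at positive heights, and their
homology at height zero is the ordinary tensor product. Thus
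$H^0(C')=W$, while $H^0(C'')$ is the quotient of $\Lambda$ by the
images of the $J_{n_j}$. By assumption this quotient is again $W$,
and the induced map $W\to W$ is the identity.

The inclusion $M(\Phi)\to W=H^0(C')$ lifts to a morphism
$P(\Phi)\to C'$. Indeed, send the generators at height zero to
cycles representing their images. The relations then go to
boundaries, and we send the generators at height $-1$ to preimages
of these. Now the composition
$$P(\Phi)\to C'\to C\to C''\to H^0(C'')=W\to M(\Phi)$$
is the augmentation, which is a quasi-isomorphism. So $P(\Phi)$ is
a direct summand of $C$ in the derived category. Both are bounded
above complexes of free modules, so the same holds in the homotopy
category. Therefore $E(\Phi)$ is a summand of $C_\infty$, and Lemma
\ref{band} gives the tangle $T$.

If $d=2$, the closed components of $T_0$ are those of the torus
links. Each of them meets exactly one band, which joins it to a
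strand of $\bullet$. So $T$ has no closed components.
\end{proof}

\begin{lm}\label{alg}
For every $\Phi\in GL_r(k_0)$ there are $d\ge2$ and signed sums
$\ell_1,\dots,\ell_s$ of length four such that $M(\Phi)$ is, up to
a shift, a direct summand of the $N$-module
$\Lambda/(\ell_1,\dots,\ell_s)$.
\end{lm}

\begin{proof}
Let $V$ have basis $v_1,\dots,v_r$, and put $w_i=\Phi v_i$. Let $U$
be the vector space with basis $X_1,X_2,u_1,\dots,u_r$. We define a
subspace $Q\subset U\otimes_kV$ spanned by decomposable tensors. If
$w_i=\lambda v_i$ for a scalar $\lambda$, we take the tensor
$(y-\lambda z)\otimes v_i$. Otherwise we take the three tensors
\begin{equation}
(y-u_i)\otimes v_i,\qquad u_i\otimes(v_i-w_i),\qquad
(u_i-z)\otimes w_i.\label{three}
\end{equation}
In the second case $v_i$ and $w_i$ are independent. So a linear
combination of the tensors (\ref{three}) is free of $u_i$ exactly
when its three coefficients are equal. It is then a multiple of
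$y\otimes v_i-z\otimes w_i$. Therefore
\begin{equation}
Q\cap\bigl(\langle y,z\rangle\otimes_kV\bigr)=
\langle\, y\otimes v-z\otimes\Phi v\ :\ v\in V\,\rangle.\label{cap}
\end{equation}

Consider the algebra
$$W=\operatorname{Sym}(U\oplus V)/(U^2,V^2,Q)
=k\oplus(U\oplus V)\oplus(U\otimes_kV)/Q.$$
By (\ref{mod}) and (\ref{cap}), its $N$-submodule generated by $V$
is isomorphic to $M(\Phi)$. Choose a vector space complement $W'$
to $\langle y,z\rangle V$ in the degree two part of $W$. Since
$y,z\in U$ and $U^2=0$, the subspace $k\oplus U\oplus W'$ is an
$N$-submodule. It is complementary to $M(\Phi)$.

It remains to present $W$ by signed sums of length four. As the
first variables take the bases of $U$ and $V$, together with a
variable $o$ subject to $o+o+o+o=0$. Then $o=0$ and $t=o^2=0$. So
at this stage we have $\operatorname{Sym}(U\oplus V)$ modulo the
squares of the basis vectors.

Given two variables $a$ and $b$, possibly equal, we may adjoin a
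new variable $c$ and the relation
$$a\pm b-c+o=0.$$
This eliminates $c$, and the relation $c^2=t$ becomes $2ab=0$. So
the operation imposes $ab=0$, and it makes $a\pm b$ available as a
variable.

First apply the operation to all pairs of basis vectors of $U$, and
to all pairs of basis vectors of $V$. This imposes $U^2=V^2=0$.
Further applications inside $U$ or inside $V$ impose nothing new,
and they make available any integer combination of the basis
vectors of $U$, or of $V$. The entries of $\Phi$ lie in $k_0$. So
each of our spanning tensors of $Q$ is a nonzero multiple of
$a\otimes b$ for such integer combinations $a\in U$ and $b\in V$.
Applying the operation to these pairs imposes exactly the relations
$Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The complex $[[T]]$ is obtained by extension of scalars from
$k_0$. Apply the classification of \cite{KWZ1} over $k_0$. We see
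that the local systems over $k$ are direct summands of matrices
with entries in $k_0$, so their eigenvalues are algebraic.

For the converse, suppose first that $\Phi\in GL_r(k_0)$. Take the
signed sums of Lemma \ref{alg}. They have length four, and
$J_2=(\ell)$ by Lemma \ref{star}. So Lemma \ref{real} applies.

In general, $\Phi$ is a direct sum of companion matrices of powers
$g^e$ of irreducible polynomials over $k$. By assumption, each $g$
divides an irreducible polynomial $f$ over $k_0$. Here $f(0)\ne0$,
and $f$ is separable because $k_0$ is perfect. By the Chinese
remainder theorem, the companion matrix of $g^e$ is a direct
summand of that of $f^e$. Hence $E(\Phi)$ is a summand of $E(\Psi)$
for some invertible matrix $\Psi$ over $k_0$, and the first case
applies.

(b) Write $\lambda=p/q$, where $p,q$ are integers that are nonzero
in $k$. Take $d=2$, so that $\Lambda=N$, and put
$$\ell_1=qy-pz=(q+p)X_1+(q-p)X_2.$$
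This is a signed sum of the even length $2n=|q+p|+|q-p|$. We have
$W=N/(\ell_1)=M(\lambda)$, which vanishes in degrees at least two.
By Lemma \ref{star}, the ideal $J_n$ maps to zero in $W$. Lemma
\ref{real} now gives a tangle without closed components.
\end{proof}

\begin{re}
The first new case is $\lambda=2$ over ${\bf Q}$, where
$\ell_1=3X_1-X_2$. The tangle is obtained from a trivial tangle and
a four-component torus link. Three components of the link are
joined by twisted bands to the first strand, and the fourth is
joined to the second strand.
\end{re}

\section{Post Scriptum}

Theorem \ref{main} is compatible with the classification in
\cite{KWZ2}. The multicurve $\Khr(T)$ comes from the cone of $y-z$
on $[[T]]$. For $\lambda\ne1$, the cone of $y-z$ on $E(\lambda)$ is
the Koszul complex of two independent linear forms in $y$ and $z$,
which does not depend on $\lambda$. So the parameter is lost on
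passing to $\Khr(T)$.

There is also a consequence for the Khovanov module of a link
\cite{HN}. Close each strand of the tangle in Theorem
\ref{main}(b) to itself, and set $t=0$. We find that for every
nonzero $\lambda\in k_0$ there is a two-component link whose
Khovanov homology over $k$ has the module
$$k[X_1,X_2]\big/\bigl(X_1^2,\ X_2^2,\ (1+\lambda)X_1+(1-\lambda)X_2\bigr)$$
as a direct summand.

Our argument leaves three things open. It does not apply in
characteristic two. It does not show whether indecomposable local
systems of higher rank occur for tangles without closed components.
Finally, it does not determine which underlying curves occur in
$\BN(T)$.

\end{document}
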